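\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[No spurious local minima in convex traps]{The real Gross--Pitaevskii
energy has no spurious local minima in uniformly convex traps at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

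\begin{document}

\begin{abstract}
For the defocusing Gross--Pitaevskii energy with any potential whose Hessian
lies between two positive constants, in dimension at most three, we prove that
every real excited state is a strict saddle once the coupling constant $\beta$
is large. Its constrained Hessian has an eigenvalue below $-1/(10\lambda)$,
where $\lambda$ is its chemical potential in trap units. No symmetry is assumed,
and no bound on the energy or on the nodal set. For complex wave functions the
same holds up to the energy $\beta^{-\theta}$ above the ground state, for any
$\theta>0$, a range that allows polynomially many vortices. As a consequence,
the Davis--Yin splitting and the $H^1$ and $a_0$ gradient schemes with small
steps converge to the ground state from almost every real initial guess, on
every sufficiently accurate Galerkin space. Neither a positive initial guess nor
a monotone discrete Laplacian is needed.
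\end{abstract}

\maketitle

\section{Introduction}

\subsection{The ground state and the excited states}
Let $d\le3$ and $\beta>0$. The Gross--Pitaevskii (GP) energy of a condensate in
a trap $V$ is
\[
E(u)=\frac12\int_{\bR^d}\bigl(|\nabla u|^2+V|u|^2\bigr)
+\frac\beta4\int_{\bR^d}|u|^4,\qquad u:\bR^d\to\bR^m .
\]
Ground states are usually computed with $m=1$, and $m=2$ describes complex wave
functions. Let $X$ be the Hilbert space with
$\norm{u}_X^2=\int|\nabla u|^2+V|u|^2$, let $(\cdot,\cdot)$ be the real $L^2$
inner product, and let $\calM=\{u\in X:\norm{u}_2=1\}$. A critical point of $E$
on $\calM$ satisfies
\begin{equation}\label{gpe}
-\Delta u+Vu+\beta|u|^2u=\lambda u,\qquad
\lambda=\lambda(u):=2E(u)+\tfrac\beta2\norm{u}_4^4,
\end{equation}
and its constrained Hessian is the restriction to $\{v:(u,v)=0\}$ of
\[
\calH_u(v)=\int|\nabla v|^2+(V+\beta|u|^2-\lambda)|v|^2+2\beta(u\cdot v)^2 .
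\]
The minimizers, or \emph{ground states}, are the products of one positive
function $u^*$ with constant unit vectors \cite{LSY}. All other critical points
are called \emph{excited states}. A descent method can be trapped by an excited
state that is a local minimizer. This paper asks whether such spurious local
minima exist.

\subsection{Convergence theory and stability of excited states}
We refer to \cite{HJ} for a survey of numerical methods. The results relevant
here fall into three groups.

\emph{(i) Convergence to a critical point.} This is known from arbitrary initial
data for Sobolev gradient schemes \cite{CLLZ,ZZ} and for the Davis--Yin
splitting (DYS) \cite{LZ}. The limit is not identified.

\emph{(ii) Convergence to the ground state by positivity.} Henning and Peterseim
\cite{HP} identified the limit of the $a_u$-flow for nonnegative data. Li, Zheng
and Zhang \cite{LZZ}, whose paper is our starting point, did so for DYS, which
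inverts only a shifted Laplacian, and \cite{LZ} extends this to several
components. Both results for DYS need a monotone discrete Laplacian and a
nonnegative initial vector, which excludes the usual high order and spectral
methods.

\emph{(iii) Instability of nontrivial solutions.} On convex domains with the
Neumann condition and no potential, stable solutions are constant
\cite{CH,Ma,JM}, see also \cite{Se}. With the Dirichlet condition,
sign-changing local minimizers exist on some nonconvex domains \cite{BMPTW}, so
a geometric hypothesis is to be expected. For traps, the energetic instability
of a vortex without rotation is a classical prediction \cite{Ro,FS}, and
Seiringer \cite{Sei} proved the instability of symmetric vortices of high degree
in radial traps. A real excited state is always unstable under imaginary
perturbations, by the argument of \cite[Prop.~1]{Sei}, but an iteration in real
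arithmetic never sees these directions.

\subsection{Contributions of the present work}
We prove a counterpart of the Casten--Holland--Matano theorem \cite{CH,Ma} for
uniformly convex traps in the Thomas--Fermi regime of large $\beta$. All
anisotropic harmonic traps are included. Theorem~\ref{thm:real} shows that every
real excited state is a strict saddle under real perturbations, with an explicit
bound on the negative eigenvalue. Theorem~\ref{thm:complex} gives the same
conclusion for arbitrary configurations of vortices and vortex lines, almost up
to the energy scale of a dark soliton. Theorem~\ref{thm:alg} then identifies the
limit in group (i) for almost every initial guess. To our knowledge, no earlier
result excludes spurious local minima at strong coupling for a general class of
traps without symmetry.

There are two difficulties. The trap breaks translation invariance, so the
classical test functions $\partial_ju$ have positive second variation, and the
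density degenerates at the edge of the condensate. Moreover, an excited state
may contain an unbounded number of interfaces or vortices, so one cannot expand
around a known profile.

Several tools are borrowed. The division by the positive solution is from
\cite{LM}. The variable $\artanh w$ and its gradient defect go back to
\cite{Mo,Il}, and Proposition~\ref{prop:key} is a weighted relative of the
Sternberg--Zumbrun inequality \cite{SZ}. Lemma~\ref{lem:core} is a quantitative
form of the principle that the rank of a divergence-free tensor bounds its
dimension from below \cite{ADHR}. Entropy along the heat flow is used for such
questions in \cite{DGPR}. We do not need the recent classification of stable
Allen--Cahn solutions in $\bR^3$ \cite{CFFFS,LLWWWW}.

\subsection{Organization of the paper}
Section~\ref{sec:main} states the theorems. Section~\ref{sec:est} contains
estimates valid for all excited states. The real and complex cases are treated
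in Sections~\ref{sec:real} and \ref{sec:complex}, and the algorithms in
Section~\ref{sec:alg}. Section~\ref{sec:end} lists what remains open.
Appendix~\ref{app} proves the properties of the positive solution.

\section{The setting and the main theorems}\label{sec:main}

\begin{assumption}[Uniformly convex trap]\label{asp}
$d\le3$, $V\in C^2(\bR^d)$, $V(0)=\min V=0$, and
$I\preceq\nabla^2V\preceq KI$ for some $K\ge1$.
\end{assumption}

A potential with $\omega^2I\preceq\nabla^2V\preceq K\omega^2I$ takes this form
after a translation, a dilation and the addition of a constant.

\subsection{The energy landscape}

\begin{theorem}[Real excited states are strict saddles]\label{thm:real}
There is $\beta_0=\beta_0(K)$ with the following property. Let
Assumption~\ref{asp} hold, $m=1$ and $\beta\ge\beta_0$. Then for every excited
state $u$ there is $v\in X$ with
\begin{equation}\label{saddle}
(u,v)=0,\qquad \calH_u(v)<-\frac{\norm{v}_2^2}{10\,\lambda(u)} .
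\end{equation}
In particular, $\pm u^*$ are the only local minimizers of $E$ on $\calM$.
\end{theorem}

\begin{theorem}[Complex excited states]\label{thm:complex}
Let $m\ge2$ and $0<\theta<1$. There is $\beta_1=\beta_1(K,m,\theta)$ such that,
under Assumption~\ref{asp} and for $\beta\ge\beta_1$, every excited state with
$E(u)\le E(u^*)+\beta^{-\theta}$ admits $v\in X$ satisfying \eqref{saddle}.
\end{theorem}

\begin{remark}[The energy range]
For orientation, $\lambda(u^*)$ is of order $\beta^{2/(d+2)}$. By the usual
scaling, one vortex or vortex line raises the energy by an amount of order
$\lambda^{-1}\log\lambda$, and one dark soliton by an amount of order one.
\end{remark}

\subsection{The schemes and their convergence}
Let $m=1$, and let $X_N\subset X$ be finite-dimensional subspaces with
$\operatorname{dist}_X(v,X_N)\to0$ for every $v\in X$. Examples are Hermite
spectral spaces, and finite element spaces of any degree on growing boxes. Put
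$\calM_N=\calM\cap X_N$. Let $\Delta_N$ be the Galerkin Laplacian and $\Pi_N$
the $L^2$ projection onto $X_N$. The DYS scheme of \cite{LZZ}, started from
$z^0=u^0\in\calM_N$, is
\begin{equation}\label{dys}
u^k=\frac{z^k}{\norm{z^k}_2},\qquad
z^{k+1}=z^k-u^k+(I-\gamma\Delta_N)^{-1}
\bigl(2u^k-z^k-\gamma\Pi_N(Vu^k+\beta(u^k)^3)\bigr).
\end{equation}
If $g$ is the Riemannian gradient of $E$ on $\calM_N$ for a fixed inner product
on $X_N$, such as the $H^1$ or the $a_0$ inner product, the Sobolev gradient
scheme is
\begin{equation}\label{sob}
u^{k+1}=\frac{u^k-\gamma g(u^k)}{\norm{u^k-\gamma g(u^k)}_2}.
\end{equation}

\begin{theorem}[Convergence without positivity]\label{thm:alg}
Let Assumption~\ref{asp} hold and $\beta\ge\beta_0$. For all large $N$, the
energy has exactly two minimizers $\pm u_N^*$ on $\calM_N$, with $u_N^*\to u^*$
in $X$, and its Hessian has a negative eigenvalue at every other critical point.
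There is $\gamma_N>0$ such that, for each $0<\gamma\le\gamma_N$ and almost every
$u^0\in\calM_N$, the iterates $u^k$ of \eqref{dys} or \eqref{sob} converge to
$u_N^*$ or $-u_N^*$.
\end{theorem}

\subsection*{Proof strategy}
In Step 1 we divide the excited state by the positive solution with the same
$\lambda$. This gives a Ginzburg--Landau equation with a strongly log-concave
weight. A Pohozaev identity shows that little of its energy lies near the edge
of the condensate, so test functions may be cut off there.

In Step 2 we move the defects. Interfaces are moved in their normal direction,
and a Bochner identity shows that this lowers the energy however many there are.
Vortices are translated, and an entropy estimate shows that the cost of
deforming their cores is negligible.

In Step 3 we restore the mass constraint, at a cost of lower order.

\section{Estimates for an arbitrary excited state}\label{sec:est}

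\subsection{Scaling and the positive solution}
Let $u$ be an excited state and put $\eps=1/\lambda$. Until further notice we
replace $u(x)$ by $\sqrt{\beta/\lambda}\,u(\sqrt\lambda x)$ and $V(x)$ by
$V(\sqrt\lambda x)/\lambda$, which preserves Assumption~\ref{asp}. With $a=1-V$,
equation \eqref{gpe} becomes
\begin{equation}\label{scaled}
-\eps^2\Delta u=(a-|u|^2)u,\qquad \int|u|^2=\beta\lambda^{-1-d/2}.
\end{equation}
Testing with $u$ gives
$\int|u|^2\le\int(2-V)|u|^2-|u|^4\le\frac14\int(2-V)_+^2$. Hence
\begin{equation}\label{lamlow}
\beta\le C\lambda^{1+d/2},
\end{equation}
and $\eps\to0$ as $\beta\to\infty$, uniformly over all critical points.

The sets $D_\delta=\{a\ge\delta\}$, $0\le\delta<1$, are convex and lie in the
ball $B_2$. Constants $C,c$ depend on $K$ and $m$, and $C_\delta$ also on
$\delta$. We always take $\eps$ small in terms of these quantities. Let
$\phi>0$ be the scalar minimizer of
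\[
G(v)=\int\tfrac12\eps^2|\nabla v|^2-\tfrac12a|v|^2+\tfrac14|v|^4 ,
\]
which solves the differential equation in \eqref{scaled}. Put $\sigma=\log\phi$
and $S=-\nabla^2\sigma$. The functions $u$ and $\phi$ are of class $C^3$ and tend
to zero at infinity.

\begin{lemma}[The positive solution]\label{lem:phi}
The following hold.
\begin{itemize}
\item[(i)] $|u|\le\phi\le1$.
\item[(ii)] $S\succeq\frac14I$ on $\bR^d$.
\item[(iii)] On $D_\delta$, $\delta>0$, we have $|\phi^2-a|\le C_\delta\eps^2$,
$|2\nabla\sigma-\nabla a/a|\le C_\delta\eps$ and $|S|\le C_\delta$.
\item[(iv)] $\int\phi^2\le C$, $\int_{|x|>3}\phi^2\le C\eps^2$ and
$\int_{\{a<\delta\}}\phi^4\le C\delta^2+C_\delta\eps^2$.
\end{itemize}
\end{lemma}

The proof, by classical methods, is in Appendix~\ref{app}.

\subsection{The quotient and its stress tensor}
Set $w=u/\phi$, $\eta=1-|w|^2$ and
$L=\phi^{-2}\dv(\phi^2\nabla\,\cdot\,)=\Delta+2\nabla\sigma\cdot\nabla$. Then
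\begin{equation}\label{weq}
Lw+\eps^{-2}\phi^2\eta w=0,\qquad
L\eta=2\eps^{-2}\phi^2|w|^2\eta-2|\nabla w|^2 .
\end{equation}
By the strong maximum principle, either $\eta>0$ everywhere or $w$ is a constant
unit vector. In the second case $u$ minimizes $G$, so it is a ground state. Thus
$0<\eta\le1$. Define
\[
W=\frac{\phi^4\eta^2}{4\eps^2},\quad
M_{ij}=\phi^2\partial_iw\cdot\partial_jw,\quad
e=\tfrac12\tr M+W,\quad T=eI-M,\quad \calE=\int e>0 .
\]
Test \eqref{weq} with $\phi^2\chi^2w$ and let the cutoff $\chi$ increase to $1$.
Since $|w|\le1$ and $\phi\in L^2$, this gives
$\int\tr M=\eps^{-2}\int\phi^4\eta|w|^2$. Therefore
\begin{equation}\label{excess}
\eps^2\calE=\frac14\int\phi^4(1-|w|^4)=G(u)-G(\phi)\le C,\qquad
\int\phi^4\eta\le4\eps^2\calE\le2\int\phi^4\eta .
\end{equation}
Direct differentiation and \eqref{weq} give $\dv T=2(e+W)\nabla\sigma$, that is,
\begin{equation}\label{poh}
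\int T:\nabla Y+2(e+W)\,Y\cdot\nabla\sigma=0
\end{equation}
for Lipschitz vector fields $Y$ with compact support. Interior estimates on
balls of radius $\eps$ give
\begin{equation}\label{grad}
|\nabla w|\le C_\delta/\eps\quad\text{on }D_\delta,\qquad
|\nabla w|\le C_\delta\,\eta/\eps\quad\text{on }D_\delta\ \text{ if }m=1.
\end{equation}
For the second bound we also use Harnack's inequality for the positive functions
$1\pm w$, which solve linear equations $Lv=\eps^{-2}bv$ with $|b|\le2$.

\subsection{The energy near the edge of the condensate}

\begin{lemma}[The cutoff]\label{lem:cut}
There are $\delta=\delta(K)>0$ and $f=f_0^2$, with $0\le f_0\le1$ supported in
$D_\delta$ and $\norm{f_0}_{C^2}\le C$, such that for small $\eps$
\[
\int\bigl(f^2-36|\nabla f|^2\bigr)e\ \ge\ \tfrac12\calE .
\]
\end{lemma}

\begin{proof}
Let $0<\delta\le t\le\frac12$, let $\pi$ be the nearest point projection onto
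$D_t$, and put $Y=(\nabla a/a)\circ\pi$. This field is bounded and Lipschitz. In
$D_t$ we have $\nabla Y\preceq0$, so
$T:\nabla Y\ge e\dv Y\ge-e(dK/a+|\nabla a|^2/a^2)$. By
Lemma~\ref{lem:phi}(iii), $2Y\cdot\nabla\sigma\ge|\nabla a|^2/a^2-C_\delta\eps$
there. Hence the integrand of \eqref{poh} is at least $-Ce/a$ in $D_t$.

For $x\notin D_t$, the vector $\pi(x)-x$ is a positive multiple of $Y(x)$. The
concavity of $\sigma$ gives
\[
2Y(x)\cdot\nabla\sigma(x)\ge2Y(x)\cdot\nabla\sigma(\pi(x))\ge t^{-2}-C_\delta\eps ,
\]
because $|\nabla V|^2\ge2V\ge1$ on $\partial D_t$. Also $|T:\nabla Y|\le Ce/t$
outside $D_t$. So the integrand is at least $e/(2t^2)$ there if $t\le t_0(K)$.
Apply \eqref{poh} to $Y$ times a cutoff at radius $R$ and let $R\to\infty$. With
$d\mu=e\,dx/\calE$ and $F(t)=\int_{D_t}a^{-1}d\mu$, we obtain
\[
\mu\{a<t\}\le Ct^2F(t),\qquad \delta\le t\le t_0 .
\]
Here $C$ is independent of $\delta$, provided $\eps$ is small in terms of
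$\delta$. Since $F(t)\le1+\int_t^1\mu\{a<s\}s^{-2}ds$, Gronwall's inequality
gives $F\le C$. Thus $\mu\{a<t\}\le Ct^2$ for $\delta\le t\le1$, and
$\int_{D_\delta}a^{-2}d\mu\le C|\log\delta|$.

Take $f_0=\vartheta(\log a/\log\delta)$ in $D_\delta$ and $f_0=0$ elsewhere,
where $\vartheta$ is a fixed smooth function decreasing from $1$ on
$(-\infty,\frac12]$ to $0$ on $[1,\infty)$. Then $\int f^2d\mu\ge1-C\delta$ and
$\int|\nabla f|^2d\mu\le C/|\log\delta|$. It remains to fix $\delta$ small.
\end{proof}

\subsection{The second variation and the mass constraint}
For compactly supported $h$ we have $G''(u)[\phi h,\phi h]=\eps^2Q(h)$, where
\[
Q(h)=\int\phi^2h\cdot\calL h,\qquad
\calL h=-Lh+\eps^{-2}\phi^2\bigl(2(w\cdot h)w-\eta h\bigr).
\]
For scalar $\psi$ with compact support and any $h\in C^2$, integration by parts
gives
\begin{equation}\label{ims}
Q(\psi h)=\int\phi^2\bigl(|\nabla\psi|^2|h|^2+\psi^2h\cdot\calL h\bigr).
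\end{equation}
Call $u$ \emph{nearly stable} if no $v$ satisfies \eqref{saddle}. In the scaled
variables this means that $\eps^{-2}G''(u)[v,v]\ge-\frac1{10}\norm{v}_2^2$
whenever $(u,v)=0$.

\begin{lemma}[Restoring the mass]\label{lem:mass}
Let $u$ be nearly stable and $\eps^2\calE$ sufficiently small. Then every
compactly supported $h\in C^2$ satisfies
\[
-\frac1{10}\int\phi^2|h|^2\le Q(h)+C|l(h)|\,|b(h)|+C\eps^{-2}l(h)^2,
\]
where $l(h)=\int\phi^2w\cdot h$ and
$b(h)=2\eps^{-2}\int\phi^4|w|^2w\cdot h=\int\phi^2w\cdot\calL h$.
\end{lemma}

\begin{proof}
The two formulas for $b$ agree because $\calL w=2\eps^{-2}\phi^2|w|^2w$. By
\eqref{excess}, $\norm{u}_2^2\ge\int_{D_{1/2}}\phi^2(1-\eta)\ge c$. Take
$v=\phi h-tu$ with $t=l(h)/\norm{u}_2^2$. Then $(u,v)=0$,
$\norm{v}_2\le\norm{\phi h}_2$, and
$\eps^{-2}G''(u)[v,v]=Q(h)-2tb(h)+2t^2\eps^{-2}\norm{u}_4^4$.
\end{proof}

\section{Real excited states}\label{sec:real}

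In this section $m=1$. Define
\[
z=\sqrt2\,\eps\artanh w,\qquad \xi=\phi^{-2}|\nabla z|^2-1 .
\]
Then $\nabla w=\eta\nabla z/(\sqrt2\eps)$, and \eqref{weq} gives
\begin{equation}\label{zeq}
Lz=\frac{\sqrt2}{\eps}\phi^2w\xi,\qquad
\calL\eta=\frac{\phi^2\eta^2\xi}{\eps^2},\qquad
2\eps^2e=\phi^4\eta^2\Bigl(1+\frac\xi2\Bigr),\qquad
2\eps^2M=\phi^2\eta^2\,\nabla z\otimes\nabla z .
\end{equation}

\subsection{An exact identity}

\begin{lemma}[Bochner identity]\label{lem:boch}
Put $t=\nabla\sigma\cdot\nabla z$ and
\begin{align*}
A&=\nabla^2z-\nabla\sigma\otimes\nabla z-\nabla z\otimes\nabla\sigma+tI,\\
R&=2S(\nabla z,\nabla z)+(6-d)t^2+(\tr S-2|\nabla\sigma|^2)|\nabla z|^2 .
\end{align*}
Then $Lz=\tr A+(4-d)t$, and
\begin{equation}\label{boch}
\tfrac12\dv(\phi^2\eta^2\nabla\xi)
=\eta^2\bigl(|A|^2+R\bigr)+\eps^{-2}\phi^4\eta^3\xi(1+\xi).
\end{equation}
\end{lemma}

\begin{proof}
The formula for $Lz$ is immediate. We have
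$\frac12\phi^2\nabla\xi=\nabla^2z\,\nabla z-|\nabla z|^2\nabla\sigma$. Take the
divergence and substitute $\Delta z=\phi^2F-2t$, where $F=\sqrt2\,w\xi/\eps$.
This gives
\begin{align*}
\tfrac12\dv(\phi^2\nabla\xi)
={}&|\nabla^2z|^2-4\nabla^2z(\nabla\sigma,\nabla z)+2t\Delta z+4t^2\\
&+2S(\nabla z,\nabla z)+(\tr S)|\nabla z|^2+\phi^2\nabla z\cdot\nabla F .
\end{align*}
Since
\[
|A|^2=|\nabla^2z|^2-4\nabla^2z(\nabla\sigma,\nabla z)+2t\Delta z
+2|\nabla\sigma|^2|\nabla z|^2+(d-2)t^2,
\]
the right side equals $|A|^2+R+\phi^2\nabla z\cdot\nabla F$. Moreover,
\[
\phi^2\nabla z\cdot\nabla F=\frac{\phi^4\eta\xi(1+\xi)}{\eps^2}
+\frac{\sqrt2}{\eps}\phi^2w\nabla z\cdot\nabla\xi,\qquad
\nabla(\eta^2)=-\frac{2\sqrt2}{\eps}w\eta^2\nabla z .
\]
The terms with $\nabla z\cdot\nabla\xi$ cancel in
$\frac12\dv(\phi^2\eta^2\nabla\xi)$, which proves \eqref{boch}.
\end{proof}

\subsection{A direction of negative curvature}

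\begin{proposition}[Moving all interfaces at once]\label{prop:key}
Let $f=f_0^2$ with $f_0\in C^2$ supported in $D_\delta$, and put
$\calD=\eps^{-2}\int f^2\phi^6\eta^3\xi^2$. Then
\begin{gather}
\int f\eta^2|\xi|\le C'\eps^2(\calD\calE)^{1/2},\label{xierr}\\
Q(\phi f\eta)+\tfrac12\calD\le\eps^2\int\bigl(36|\nabla f|^2-f^2\bigr)e
+C'\eps^4\calE,\label{key}
\end{gather}
where $C'$ depends only on $K$, $\delta$ and $\norm{f_0}_{C^2}$.
\end{proposition}

\begin{proof}
Estimate \eqref{xierr} follows from the Cauchy--Schwarz inequality and
\eqref{excess}. Below, $\mathrm{Err}$ denotes any quantity bounded by
$C'\int f\eta^2|\xi|$.

Let $\psi=\phi f$. By \eqref{ims} and \eqref{zeq},
$Q(\psi\eta)=\int\phi^2\eta^2|\nabla\psi|^2+\eps^{-2}\int\psi^2\phi^4\eta^3\xi$.
We eliminate the last integral by multiplying \eqref{boch} by $\psi^2$ and
integrating by parts twice. Since $\frac12\phi^2\xi\nabla(\eta^2)
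=-\eta^2(Lz)\nabla z$, the result is
\begin{equation}\label{step1}
Q(\psi\eta)+\calD=\int\eta^2\Bigl(\phi^2|\nabla\psi|^2-\psi^2R-\psi^2|A|^2
-(Lz)\nabla z\cdot\nabla\psi^2+\tfrac12\phi^2\xi\,L(\psi^2)\Bigr).
\end{equation}
The last term contributes $\mathrm{Err}$, because $|L(\psi^2)|\le C'f$. Write
\begin{gather*}
d\nu=\phi^2\eta^2dx,\qquad p=\nabla f\cdot\nabla z,\qquad
q=f\nabla\sigma\cdot\nabla z,\\
Z=\phi^2\bigl(2f\nabla f\cdot\nabla\sigma+f^2(3|\nabla\sigma|^2-\tr S)\bigr).
\end{gather*}
Then $\nabla z\cdot\nabla\psi^2=2\phi^2f(p+q)$ and $fLz=f\tr A+(4-d)q$. Since
$(\tr A)^2\le d|A|^2$, we have $-f^2|A|^2-2(p+q)f\tr A\le d(p+q)^2$. Inserting
$R$ and $|\nabla z|^2=\phi^2(1+\xi)$ in \eqref{step1}, we get
\begin{align*}
Q(\psi\eta)+\calD\le\int\Bigl(&\phi^2|\nabla f|^2+Z-2f^2S(\nabla z,\nabla z)
-(6-d)q^2\\
&+d(p+q)^2-2(4-d)(p+q)q\Bigr)d\nu+\mathrm{Err}.
\end{align*}
By \eqref{zeq}, the identity \eqref{poh} with $Y=f^2\nabla\sigma$ reads
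\[
\int Z\,d\nu=\int\bigl(2pq-f^2S(\nabla z,\nabla z)\bigr)d\nu+\mathrm{Err}.
\]
After this substitution the terms in $p$ and $q$ add up to
$dp^2+(4d-6)pq-(14-4d)q^2$, which is at most $8p^2$ for $d=1,2,3$. With
$S\succeq\frac14I$, we obtain
\[
Q(\psi\eta)+\calD\le\int\Bigl((\phi^2+8|\nabla z|^2)|\nabla f|^2
-\tfrac34f^2|\nabla z|^2\Bigr)d\nu+\mathrm{Err}.
\]
Both $\phi^4\eta^2$ and $\phi^2\eta^2|\nabla z|^2$ are at most $4\eps^2e$, and
$\phi^2\eta^2|\nabla z|^2=2\eps^2e+\frac12\phi^4\eta^2\xi$. So the right side is
at most $\eps^2\int(36|\nabla f|^2-\frac32f^2)e+\mathrm{Err}$. Finally,
\eqref{xierr} gives $\mathrm{Err}\le\frac12\calD+C'\eps^4\calE$.
\end{proof}

\subsection{The interfaces do not fill a volume}

\begin{lemma}[A first energy bound]\label{lem:vol}
Along any sequence of nearly stable real excited states with $\eps\to0$ and $K$
fixed, we have $\eps^2\calE\to0$.
\end{lemma}

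\begin{proof}
Otherwise, by \eqref{excess} and Lemma~\ref{lem:phi}(iv), there is $\delta>0$
such that $\int_{D_{2\delta}}\eta^2$ is bounded away from zero along a
subsequence. Divide $B_2$ by a fixed fine grid. Since $\eta\le1$, a cube and its
near neighbors carry at most half of this integral. So there are two well
separated cubes, both meeting $D_{2\delta}$, on each of which $\int\eta^2$ is
bounded away from zero. Choose cutoffs of the form $f_0^2$, equal to $1$ on the
respective cubes, with disjoint supports in $D_\delta$ and with $f_0$ bounded in
$C^2$.

For one of these cutoffs, say $f$, the function $h=\phi f\eta$ satisfies
$Q(h)\ge-\frac1{10}\norm{\phi h}_2^2$. Indeed, if both failed, a linear
combination with $l=0$ would contradict near stability. By \eqref{key} and
\eqref{excess}, $\calD$ is bounded, and \eqref{xierr} gives
$\int f\eta^2|\xi|=O(\eps)$.

Fix $\kappa>0$. Since $\cosh^{-4}$ is integrable and tends to zero, there is
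$\Gamma\in C_c^\infty(\bR)$ with $\Gamma'\ge\cosh^{-4}-\kappa$. Evaluate $\Gamma$
and $\Gamma'$ at $\artanh w$, so that $\Gamma'\ge\eta^2-\kappa$. Testing the
first equation of \eqref{zeq} with $\sqrt2\,\eps\phi^2f\Gamma$ gives
\[
\int f\phi^4\Gamma'=-\int f\phi^4\xi(\Gamma'+2w\Gamma)
-\sqrt2\,\eps\int\phi^2\Gamma\,\nabla f\cdot\nabla z .
\]
The right side tends to zero, because $|\Gamma|+|\Gamma'|\le C_\kappa\eta^2$ and
$|\nabla z|\le C_\delta$ by \eqref{grad}. Thus
$\limsup\int f\phi^4\eta^2\le C\kappa$ for every $\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
If the theorem fails, then by \eqref{lamlow} there is a sequence of nearly
stable excited states with $\eps\to0$, for potentials with the same $K$. By
Lemma~\ref{lem:vol}, $\eps^2\calE\to0$. Take $f$ from Lemma~\ref{lem:cut}, and
put $\psi=\phi f$ and $h=\psi\eta$. By \eqref{grad} and \eqref{excess},
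$\int_{D_\delta}|\nabla w|\le C\eps\calE$. Using \eqref{weq} for $l$, and
\eqref{zeq} and \eqref{xierr} for $b$, we have
\begin{align*}
|l(h)|&=\eps^2\Bigl|\int\phi^2\nabla w\cdot\nabla(f/\phi)\Bigr|\le C\eps^3\calE,\\
|b(h)|&=\Bigl|\int\phi^2w\,(\psi\calL\eta-2\nabla\psi\cdot\nabla\eta-\eta L\psi)\Bigr|
\le C(\calD\calE)^{1/2}+C\eps\calE .
\end{align*}
Hence the two correction terms in Lemma~\ref{lem:mass} add up to at most
\[
\tfrac12\calD+C(\eps^6\calE^3+\eps^4\calE^2)=\tfrac12\calD+o(\eps^2\calE).
\]
Also $\int\phi^2h^2\le4\eps^2\calE$. Lemma~\ref{lem:mass}, \eqref{key} and
Lemma~\ref{lem:cut} now give
\[
-\tfrac25\eps^2\calE\le-\tfrac12\eps^2\calE+o(\eps^2\calE),
\]
which is impossible because $\calE>0$.
\end{proof}

\section{Complex excited states}\label{sec:complex}

\subsection{The excess energy}

\begin{lemma}[The scaled energy bound]\label{lem:conv}
If $E(u)\le E(u^*)+\beta^{-\theta}$ with $0<\theta<1$ and $\beta$ is large, then
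$\calE\le\eps^{\theta-1}$.
\end{lemma}

\begin{proof}
In this proof we use the original variables. Let $\Phi$ be the function
corresponding to $\phi$, and put $\lambda^*=\lambda(u^*)$, $r=E(u)-E(u^*)$ and
$G_\lambda=E-\frac\lambda2\norm{\cdot}_2^2$. A dilated trial function gives
$E(u^*)\le C\beta^{2/(d+2)}$. Since $2E(u)\le\lambda\le4E(u)$, this and
\eqref{lamlow} show that $\beta$ and $\lambda^{1+d/2}$ are comparable.

The operator $-\Delta+V+\beta(u^*)^2-\lambda^*$ is nonnegative, since it
annihilates $u^*>0$. Hence
\begin{equation}\label{hidden}
G_{\lambda^*}(v)-G_{\lambda^*}(u^*)\ge\tfrac\beta4\bigl\||v|^2-(u^*)^2\bigr\|_2^2 .
\end{equation}
With $v=u$, the formula for $\lambda$ in \eqref{gpe} and the Cauchy--Schwarz
inequality give $|\lambda-\lambda^*|\le C\sqrt{\lambda r}$. Put
$y=\Phi^2-(u^*)^2$, so that $\int y\ge0$ by Lemma~\ref{lem:phi}(i). By
\eqref{hidden} with $v=\Phi$,
\[
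G_\lambda(u)-G_\lambda(\Phi)\le r-\tfrac\beta4\norm{y}_2^2
+\tfrac12|\lambda-\lambda^*|\int y .
\]
Splitting the integral at $|x|=3\sqrt\lambda$ and using Lemma~\ref{lem:phi}(iv),
we get $\int y\le C\lambda^{d/4}\norm{y}_2+C\eps^2$. By Young's inequality the
right side above is at most $C(r+\eps^3)$. By \eqref{excess} the left side
equals $\lambda^{2+d/2}\beta^{-1}\eps^2\calE\ge c\,\eps\calE$. Since
$r\le\beta^{-\theta}\le C\eps^{3\theta/2}$, the lemma follows.
\end{proof}

\subsection{The cores carry a negligible part of the energy}

\begin{lemma}[Entropy estimate]\label{lem:core}
Fix $K$, $m$, $\theta$ and $\delta$. Along any sequence of excited states with
$\eps\to0$ and $\calE\le\eps^{\theta-1}$, we have $\int_{D_\delta}W=o(\calE)$.
\end{lemma}

\begin{proof}
By \eqref{excess}, $\int_{\{\eta<\tau\}}W\le\tau\calE$. So it suffices to show
$\int U=o(\calE)$ for $U=W\mathbf 1_{D_\delta\cap\{\eta\ge\tau\}}$ with $\tau>0$
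fixed. We may assume $\int U>0$. In this proof constants may depend on $\delta$
and $\tau$.

Let $0\le\chi\le1$ be a cutoff equal to $1$ on $D_{\delta/2}$ and supported in
$D_{\delta/4}$, and let $P_t=\exp(t\Delta)$. Define
\[
\varrho=P_t(\chi^2e),\qquad \Theta=\frac{P_t(\chi^2T)}{\varrho},\qquad
q=\frac{P_tU}{\varrho},\qquad \ell=\nabla\log\varrho .
\]
Since the data have compact support, the integrations by parts below are
justified by Gaussian decay. The matrix $I-\Theta$ is nonnegative with trace at
most $2(1-q)$. Therefore $\Theta$ is bounded, and \emph{all its eigenvalues
except possibly one are at least $q$}.

We record three estimates. If $|g|\le\chi^2e$ and $s=P_tg/\varrho$, then
$\frac d{dt}\int\varrho s^2=-2\int\varrho|\nabla s|^2$. This gives the first one
in
\begin{equation}\label{three}
\int_0^1\!\!\int\varrho\bigl(|\nabla q|^2+|\nabla\Theta|^2\bigr)\le C\calE,\qquad
\int_0^1\!\!\int\varrho|\Theta\ell|^2\le C\calE,\qquad
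\int\varrho|\ell|^2\le\frac{d\,\calE}{2t}.
\end{equation}
For the second, $F=\dv(\chi^2T)$ satisfies $|F|\le C\chi e$, so
$|P_tF|^2\le C\varrho P_te$, and $\Theta\ell=P_tF/\varrho-\dv\Theta$. For the
third, $\nabla\ell+I/(2t)$ is a covariance matrix, so
$\nabla\ell\succeq-I/(2t)$, and $\int\varrho|\ell|^2=-\int\varrho\dv\ell$.

Consider $J(t)=\int(P_tU)\log\varrho$. Its derivative is
\[
-J'(t)=\int\varrho\bigl(q|\ell|^2+2\nabla q\cdot\ell\bigr).
\]
For $\kappa>0$ let $\Lambda=q\kappa^2(\kappa^2I+\Theta^2)^{-1}\succeq0$. Then
$q|\ell|^2\le\ell\cdot\Lambda\ell+\kappa^{-2}|\Theta\ell|^2$. The eigenvalue
property gives $\tr\Lambda\le q+(d-1)\kappa/2\le q+\kappa$. Thus
\[
\int\varrho\,\ell\cdot\Lambda\ell
=-\int\varrho\,(\Lambda:\nabla\ell+\ell\cdot\dv\Lambda)
\le\frac{\int U+\kappa\calE}{2t}
+C_\kappa\int\varrho|\ell|\bigl(|\nabla q|+|\nabla\Theta|\bigr).
\]
Integrating over $\eps^2\le t\le1$ and using \eqref{three}, we obtain
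\begin{equation}\label{Jup}
J(\eps^2)-J(1)\le\Bigl(\int U+\kappa\calE\Bigr)|\log\eps|
+C_\kappa\calE\,|\log\eps|^{1/2}.
\end{equation}

At $t=1$ we have $\varrho\le\calE$, so $J(1)\le(1-\theta)|\log\eps|\int U$. If
$U(x)>0$, then by \eqref{grad} we have $\chi^2e\ge c\eps^{-2}$ on a ball of
radius $c\eps$ about $x$. Hence
$\varrho(y)\ge c\eps^{-2}\exp(-|x-y|^2/(2\eps^2))$ at $t=\eps^2$, and
\[
J(\eps^2)=\int U\,P_{\eps^2}(\log\varrho)\ge(2|\log\eps|-C)\int U .
\]
Comparison with \eqref{Jup} gives $(\theta-o(1))\int U\le(\kappa+o(1))\calE$.
Since $\kappa$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
If the theorem fails, Lemma~\ref{lem:conv} gives a sequence of nearly stable
excited states with $\eps\to0$ and $\calE\le\eps^{\theta-1}$. Take $f$ from
Lemma~\ref{lem:cut} and put $h_j=f\partial_jw$. Differentiating \eqref{weq}
gives
\[
\calL\,\partial_jw=-2\sum_kS_{jk}\partial_kw
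+2\eps^{-2}(\partial_j\sigma)\phi^2\eta w .
\]
By \eqref{ims}, $2w\cdot\partial_jw=-\partial_j\eta$ and an integration by parts,
\begin{align*}
\sum_jQ(h_j)&=\int|\nabla f|^2\tr M-2f^2S:M
+\frac{\eta^2}{2\eps^2}\dv(f^2\phi^4\nabla\sigma)\\
&\le\int\bigl(2|\nabla f|^2-f^2\bigr)e+C\int_{D_\delta}W
\ \le\ -\tfrac12\calE+o(\calE).
\end{align*}
Here we used $\tr M=2(e-W)$ and Lemmas~\ref{lem:phi}, \ref{lem:cut} and
\ref{lem:core}. By \eqref{excess},
\[
l(h_j)=\frac12\int\eta\,\partial_j(\phi^2f)=O(\eps^2\calE),\qquad
b(h_j)=\frac1{2\eps^2}\int(1-|w|^4)\,\partial_j(\phi^4f)=O(\calE).
\]
The correction terms in Lemma~\ref{lem:mass} are therefore
$O(\eps^2\calE^2)=o(\calE)$. Since $\sum_j\int\phi^2|h_j|^2\le2\calE$, summing
that lemma over $j$ gives $-\frac15\calE\le-\frac12\calE+o(\calE)$, a
contradiction.
\end{proof}

\section{Global convergence to the ground state}\label{sec:alg}

We return to the original variables, with $V$ and $\beta\ge\beta_0$ fixed.

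\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We first transfer Theorem~\ref{thm:real} to $\calM_N$. Let $u_N$ be critical
points on $\calM_N$ with nonnegative Hessian, and let $\lambda_N=\lambda(u_N)$.
Approximating a fixed two-dimensional subspace of $X$, we find $v_N\in\calM_N$,
bounded in $X$, with $(u_N,v_N)=0$. The inequality $\calH_{u_N}(v_N)\ge0$ gives
\[
\norm{u_N}_X^2+\beta\norm{u_N}_4^4=\lambda_N\le C\bigl(1+\norm{u_N}_4^2\bigr),
\]
with $C$ independent of $N$. So $u_N$ is bounded in $X$, which embeds compactly
in $L^2\cap L^4$. A subsequence converges weakly to a critical point
$u\in\calM$, with $\lambda_N\to\lambda(u)$. The equality above shows that the
norms converge, so the convergence is strong. Nonnegativity of the Hessian
passes to the limit, and Theorem~\ref{thm:real} gives $u=\pm u^*$.

The form $\calH_{u^*}$ is coercive on $X$. Indeed,
$\calH_{u^*}(v)\ge2\beta\int(u^*)^2v^2$, and $\calH_{u^*}$ is a compact
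perturbation of $\norm{\cdot}_X^2$. If $u,u'$ are critical points on $\calM_N$
and $y=u-u'$, their equations give
\[
\norm{y}_X^2+\beta\int(u^2+uu'+u'^2)y^2
-\tfrac12\bigl(\lambda(u)+\lambda(u')\bigr)\norm{y}_2^2=0 .
\]
So $y=0$ if both lie in a fixed small neighborhood of $u^*$. For large $N$ the
only critical points with nonnegative Hessian are therefore two minimizers
$\pm u_N^*$, and they are isolated. The other critical points form a compact set
$\Sigma$ of strict saddles. From now on $N$ is fixed.

Next we show that both schemes converge and have the form
\begin{equation}\label{form}
u^{k+1}=u^k-\gamma g(u^k)+\gamma^2r_k(u^k),
\end{equation}
where the maps $r_k$ do not depend on $u^0$ and are Lipschitz uniformly in $k$
and small $\gamma$. For \eqref{sob} this form is clear, and $E$ drops by at least
$\frac\gamma2|g|^2$ per step. For \eqref{dys}, let $g$ be the $L^2$ Riemannian
gradient, and write $z^k=(1-\gamma s^k)u^k$ and $\rho^k=s^k-\lambda(u^k)$. Then
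$(I-\gamma\Delta_N)(z^{k+1}-z^k)=\gamma(\rho^ku^k-g(u^k))$. Hence
\[
u^{k+1}=u^k-\gamma g(u^k)+\gamma^2r(u^k,s^k,\gamma),\qquad
s^{k+1}=\lambda(u^k)+\gamma\tilde r(u^k,s^k,\gamma).
\]
For small $\gamma$, the maps $r,\tilde r$ are smooth and $O(|g|+|\rho|)$ on the
invariant region $|s|\le1+\max_{\calM_N}\lambda$. Since $s^0=0$, induction shows
that $s^k$ is a function of $u^k$ with Lipschitz constant at most
$1+2\operatorname{Lip}(\lambda)$. This gives \eqref{form}. Also
$\rho^{k+1}=O(\gamma(|g|+|\rho^k|))$, so the Lyapunov function $E(u)+\gamma\rho^2$
of \cite{LZZ} drops by at least $\frac\gamma2(|g|^2+\rho^2)$ per step.

For both schemes, an analytic function thus decreases along a bounded sequence
by at least a constant times the product of its gradient norm and the step
length, and it stalls only at fixed points. Such a sequence converges, by the
{\L}ojasiewicz argument \cite{AMA}, compare \cite{LZ,ZZ}. Its limit is a critical
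point since $g(u^k)\to0$.

Finally we exclude limits in $\Sigma$, by the cone argument behind the saddle
avoidance theorems of \cite{Lee}. Let $p\in\Sigma$ have Hessian $H$, and let
$-\omega$ be the largest negative eigenvalue of $H$. Use the orthogonal
projection onto the tangent space at $p$ as a chart. By \eqref{form}, in a small
neighborhood $U_p$ and for small $\gamma$, the difference $y^k$ of two orbits
satisfies
\[
|y^{k+1}-(I-\gamma H)y^k|\le\tfrac15\gamma\omega|y^k| .
\]
Split $y=y_-+y_+$ along the negative and nonnegative eigenspaces of $H$. If
$|y^k_-|>|y^k_+|$, then
\[
|y^{k+1}_-|\ge(1+\tfrac35\gamma\omega)|y^k_-|,\qquad
|y^{k+1}_+|\le(1+\tfrac25\gamma\omega)|y^k_-|,
\]
so one of the orbits eventually leaves $U_p$. Hence the points $u^k$ whose
orbits stay in $U_p$ from the index $k$ on lie on a Lipschitz graph of positive
codimension, which is a null set. By \eqref{form} the map $u^0\mapsto u^k$ is
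bi-Lipschitz, so their initial values form a null set too. Finitely many $U_p$
cover $\Sigma$, which fixes $\gamma_N$. Taking the union over these $p$ and all
$k$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:end}

In a uniformly convex trap at strong coupling, the real GP energy has no
spurious local minima, so the ground state can be reached without preserving
positivity. Three questions remain open. We expect Theorem~\ref{thm:real} to hold
for every $\beta>0$, but we prove it only above a threshold that we have not
computed. We do not know whether the energy restriction in
Theorem~\ref{thm:complex} can be removed. Finally, Theorem~\ref{thm:alg} assumes
exact integration, and a step size threshold uniform in $N$ is not proved here.

\appendix

\section{The positive solution}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
(i) At a maximum point of $\phi$ we have $\phi^2\le a\le1$. The function $U=|u|$
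satisfies $-\eps^2\Delta U\le(a-U^2)U$ where it is positive. Let
$t=\max\{1,\max_{D_0}U/\phi\}$. Where $U>0$,
\[
-\eps^2\Delta(U-t\phi)\le a(U-t\phi)-U^3+t\phi^3 .
\]
A positive maximum of $U-t\phi$ would lie in $\{a<0\}$, where the right side is
then negative. So $U\le t\phi$. If $t>1$, the maximum $0$ is attained in $D_0$,
and the right side is again negative there. Thus $t=1$. The same argument shows
that there is only one positive solution tending to zero at infinity.

(ii) We use the concavity maximum principle of Korevaar \cite{Ko}. Let $\phi_R$
be the positive minimizer of $G$ in $H_0^1(B_R)$. As in (i), $\phi_R\le\phi$.
Since $G(\phi_R)$ is negative and nonincreasing for large $R$, interior estimates
and uniqueness give $\phi_R\to\phi$ locally. So it suffices to show, for
$\sigma=\log\phi_R$, that
\[
\Psi(x,y)=\sigma(x+y)+\sigma(x-y)-2\sigma(x)+\tfrac14|y|^2\le0,\qquad
x\pm y\in B_R .
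\]
By Hopf's lemma and the curvature of the sphere,
$\nabla^2\sigma\preceq-I$ in a collar of $\partial B_R$ \cite{Ko}. If $x$ is close
to $\partial B_R$, the whole segment from $x-y$ to $x+y$ lies in this collar, and
$\Psi\le0$. If $x$ stays away from the boundary and $x+y$ or $x-y$ approaches it,
then $\Psi\to-\infty$. So a positive supremum is attained at an interior point,
with $y\ne0$. There $\nabla\sigma(x\pm y)=\nabla\sigma(x)\mp y/4$.

Now take second differences in
$\eps^2\Delta\sigma=V-1+\exp(2\sigma)-\eps^2|\nabla\sigma|^2$. That of $V$ is at
least $|y|^2$. That of $\exp(2\sigma)$ is at least $-\frac12|y|^2$, by convexity,
$\Psi>0$ and $\phi_R\le1$. Hence
\[
0\ge\eps^2\Delta_x\Psi\ge\bigl(1-\tfrac12-\tfrac18\eps^2\bigr)|y|^2>0,
\]
a contradiction.

(iii) Let $x_0\in D_\delta$, and choose $r=r(\delta,K)$ with $a\ge\delta/2$ on
$B_r(x_0)$. Let $\chi$ be the first Dirichlet eigenfunction of this ball, with
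maximum $1$. For small $\eps$, $t\chi$ is a subsolution for all
$0<t\le\sqrt\delta/2$. Increasing $t$ and using the strong maximum principle
gives $\phi(x_0)\ge\sqrt\delta/2$. The function $y=\phi-\sqrt a$ satisfies
$|y|\le1$ and
\[
-\eps^2\Delta y+\phi(\phi+\sqrt a)\,y=\eps^2\Delta\sqrt a
\quad\text{in }B_r(x_0),
\]
with $\phi(\phi+\sqrt a)\ge\delta/8$. Comparison with
$C_\delta\eps^2+\exp\bigl(c_\delta(|x-x_0|^2-r^2)/\eps\bigr)$ gives
$|y(x_0)|\le C_\delta\eps^2$. Applying this on $D_{\delta/2}$, we find that
$\Delta y$ and $\Delta\phi$ are bounded there. The gradient estimate on balls of
radius $\eps$ gives $|\nabla y|\le C_\delta\eps$ on $D_\delta$. Finally
$S\succeq0$ and $\tr S=|\nabla\sigma|^2-\Delta\phi/\phi\le C_\delta$.

(iv) The bound $\int\phi^2\le C$ is proved as for $u$ after \eqref{scaled}. Let
$\chi$ vanish on $B_2$ and equal $1$ outside $B_3$. Since $a\le-1$ outside $B_2$,
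testing with $\chi^2\phi$ gives
$\int\chi^2\phi^2\le\eps^2\int|\nabla\chi|^2\phi^2\le C\eps^2$. Testing with $\phi$
gives $\int\phi^4\le\int a_+\phi^2$, hence $\int\phi^4\le\int a_+^2$. Subtracting
the integrals over $D_\delta$ and using (iii) gives the last bound.
\end{proof}

\end{document}
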